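# Chern numbers of helically driven Floquet lattices at arbitrary frequency and amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

An exact formula is derived for the Chern numbers and gap winding numbers of helically driven tight-binding lattices with two sublattices. No averaging is used, and the formula holds at every frequency and amplitude for which the gaps are open. It is a sum over critical wave vectors whose positions do not depend on the amplitude. Each contributes a local index times an eigenvalue count for an explicit Jacobi matrix. All critical points and indices are found for the honeycomb lattice and, through a spin-one representation, for the Lieb lattice. For weak driving the Chern numbers reduce to finite arithmetic sums, valid down to arbitrarily low frequency. Above the first resonance, the amplitude at which the averaged Chern number first fails is found exactly.

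## 1. Introduction

Chern numbers entered band theory through the quantized Hall conductance [2], and Haldane showed that they can be nonzero without a net magnetic flux [3]. Circular driving produces the same effect in a honeycomb lattice [4]. In optics it has been realized with helical waveguides [5]. A driven lattice has an integer winding number in each quasienergy gap, and the Chern number of a band is the difference of the two adjacent winding numbers [6].

Analytic values of these integers are known in limiting regimes. Mikami et al. [7] developed high-frequency expansions for honeycomb, Lieb and kagome lattices. Perez-Piskunow, Foa Torres and Usaj [8] treated weak driving in the Dirac approximation, where an $n$-photon resonance contributes $n$ per valley. Bal and Massatt [9] analyzed truncations of that model rigorously. Kundu, Fertig and Seradjeh [10] described individual transitions at symmetry points, and observed others at sets of six points elsewhere in the Brillouin zone. The full lattice phase diagrams in [7, 8, 10], which use Peierls phases, are numerical.

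Ablowitz, Cole and Nixon [1] derived a tight-binding model whose couplings are linear in the velocity of the helix. They averaged it at high frequency and found the Chern numbers $\pm1$ of the averaged honeycomb and Lieb systems from the eigenvectors near the Dirac points.

Here the averaging and the high-frequency assumption are removed. Theorem 1 gives the invariants of the original Floquet system as a sum of local terms, and Sections 4.1 and 4.2 evaluate it on the whole frequency–amplitude plane. To my knowledge, no such exact formula was previously available for these lattices under helical or circular driving. The values in [1] are recovered with explicit ranges of validity.

Several ingredients have precedents. The frequency-space definition of the winding numbers is from [6], and computing Chern numbers from singularities of a section follows Kohmoto [11]. Our critical points are those at which a formal exponent of the Floquet equation is an integer, a mechanism known from the Josephson junction equation [12]. For a linearly driven two-level system, exact crossings at integer detuning, a hidden symmetry behind them, and their topological charges are studied in [13, 14]. The new step is an antilinear symmetry that exists *away* from the integer condition. Its singularities determine the Chern number.

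### 1.1 Governing equation

The linear tight-binding model of [1] is

$$
i\partial_z\alpha+M(z,k)\alpha=0,\qquad
M_{ij}=e^{-ik\cdot(d_j-d_i)}\sum_w\rho_w\big(q_0-is_0h'(z)\cdot w\big)e^{ik\cdot w}. \tag{1}
$$

The sites of a unit cell are at $d_i$, and $w$ runs over the nearest-neighbor vectors from sublattice $i$ to sublattice $j\ne i$. The diagonal of $M$ is zero. The bond weights $\rho_w$ equal one unless stated otherwise, and the helix is $h(z)=(\kappa/\omega)(\cos\omega z,\sin\omega z)$. Put

$$
r=2q_0/\omega,\qquad \eta=s_0\kappa/q_0,\qquad s=\omega z-\pi/2 .
$$

We take $r,\eta>0$. Changing the sign of $\eta$ only shifts $s$ by $\pi$.

## 2. Two-level form of the tight-binding system

Let $\partial=\frac12(\partial_{k_x}-i\partial_{k_y})$ and $G_{ij}=\sum_w\rho_we^{ik\cdot w}$. The sum in (1) equals $q_0(1+\eta e^{is}\partial+\eta e^{-is}\bar\partial)G_{ij}$. For two sublattices, a constant unitary change of basis turns (1) into

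$$
2i\psi_s=(F\cdot\tau)\psi,\qquad F=b+ve^{is}+\bar ve^{-is},\qquad
\tau_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \tau_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{2}
$$

with $b(k)\in\mathbb R^2$ and $v(k)\in\mathbb C^2$. Up to a common rotation of the plane, caused by the prefactor in (1),

$$
b=-r(\operatorname{Re}\gamma,\operatorname{Im}\gamma),\qquad v=\eta\,\partial b,\qquad \gamma=G_{21}. \tag{3}
$$

The general theory needs only that $b$ and $v$ be continuous on the Brillouin torus $\mathcal B$.

The monodromy $U(k)\in SU(2)$ has eigenvalues $e^{\mp i\pi\theta}$ with $0\le\theta\le1$. For $\varepsilon\in\{0,1\}$, we say that *gap $\varepsilon$* is open at $k$ if $U(k)\ne(-1)^\varepsilon I$. These gaps lie at quasienergies $0$ and $\omega/2$. When both are open everywhere, $C$ denotes the Chern number of the upper band, with eigenvalue $e^{-i\pi\theta}$.

As in [1], the Chern number of a unit eigenvector $\alpha$ is $\frac1{2\pi i}\int_{\mathcal B}\nabla\times(\alpha^*\nabla\alpha)$. By Stokes' theorem it is *minus* the sum of the local winding numbers of a section that is continuous and nonzero outside finitely many points. The latter description also covers continuous bundles.

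Using the bilinear dot product, define

$$
P=b\cdot v,\qquad Q=v\cdot v,\qquad D_0=P,\qquad D_m=P^2-m^2Q\quad(m\ge1).
$$

The *critical points of order $m$* form the set $Z_m=\{k:D_m(k)=0\}$. Under (3), this set is independent of $\eta$. The *index* $\iota_m(k)$ of an isolated critical point is the winding number of $\overline{D_m}$ around it. Since $\mathcal B$ has no boundary,

$$
\sum_{k\in Z_m}\iota_m(k)=0. \tag{4}
$$

The field $F$ traces an ellipse. After an orthogonal change of axes and a shift of $s$, it has the form $F=(b_1+a_1\cos s,\ b_2+a_2\sin s)$ with $a_1\ge a_2\ge0$. Then $2P=b_1a_1-ib_2a_2$ and $4Q=a_1^2-a_2^2$. Hence, when $Q\ne0$,

$$
D_m=0\iff b_2a_2=0\ \text{ and }\ |b_1|a_1=m\sqrt{a_1^2-a_2^2}. \tag{5}
$$

At a critical point with $Q=0$, either $v=0$, or $b=0$ and the ellipse is a circle.

## 3. Unaveraged system

Fix $\varepsilon$. For $\beta\in\mathbb C$, consider

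$$
H(\beta)=-2i\partial_s+F\cdot\tau+\beta e^{is}+\bar\beta e^{-is}
$$

on functions with $u(s+2\pi)=(-1)^\varepsilon u(s)$. We have $H(\beta)=e^{-i\chi}H(0)e^{i\chi}$ with $\chi=\operatorname{Im}(\beta e^{is})$. So for every $\beta$, the operator is invertible if gap $\varepsilon$ is open at $k$, and has a two-dimensional kernel otherwise. Writing $u=\sum f_me^{ims/2}$ over the *sites* $m\in\varepsilon+2\mathbb Z$ gives

$$
(Hf)_m=A_mf_m+Rf_{m-2}+R^*f_{m+2},\qquad A_m=m+b\cdot\tau,\qquad R=\beta+v\cdot\tau .
$$

Let $H_N$ be the truncation to $|m|\le N$, where $N\equiv\varepsilon\pmod2$ is large. If gap $\varepsilon$ is open everywhere, its winding number $W_\varepsilon$ is the Chern number of the negative spectral bundle of $H_N(0)$ [6]. It is independent of $N$, and

$$
C=W_1-W_0. \tag{6}
$$

These facts are verified in the Appendix.

Now choose $\beta$ with $\beta^2=Q$. The symmetric matrix $R$ is then singular, so $R=pp^T$ for some $p\in\mathbb C^2$. With $x_m=p^Tf_m$ and $y_m=p^*f_m$,

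$$
\langle f,Hf\rangle=\sum_m f_m^*A_mf_m+2\operatorname{Re}\sum_m\bar y_{m+2}\,x_m. \tag{7}
$$

Let $\hat A_m=m-b\cdot\tau$ be the adjugate of $A_m$, and set

$$
c_m=p^T\hat A_mp=\operatorname{tr}(\hat A_mR)=2(m\beta-P).
$$

Thus $c_0=-2D_0$ and $c_mc_{-m}=4D_m$ for $m\ge1$.

Let $\mathcal J_m$ be the restriction of $H(\beta)$ to the sites $m,m+2,\dots$. It has compact resolvent. Since $2|\beta|\le a_1\le\max_s|F|$, it satisfies

$$
\mathcal J_m\ge m-2\max_s|F|. \tag{8}
$$

Write $n_-$ for the number of negative eigenvalues. At a zero of $c_m$, define the *weight*

$$
\nu_m=n_-(\mathcal J_m)-\tfrac12n_-(A_m). \tag{9}
$$

The first lemma shows that the chain breaks in two at such a zero.

**Lemma 1.** *If $c_m=0$, one of the following holds, both for $H$ and for its truncations.*

*(a) $A_m$ is invertible, and $H$ is congruent to $H_L\oplus A_m\oplus H_R$. Here $H_L$ and $H_R$ act on the sites below and above $m$.*

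*(b) $m=0$, $b=0$, and $x_0,y_0$ are coordinates at site $0$. Then $H$ is congruent to $H_L\oplus H_R$, with $y_0$ assigned to $H_L$ and $x_0$ to $H_R$.*

*(c) $H$ has a null vector supported at site $m$.*

*In cases (a) and (b), $\nu_m=n_-(H_R)+\frac12n_-(A_m)$.*

*Proof.* If $A_m$ is invertible, eliminate $f_m$ by completing the square. The induced coupling of sites $m\pm2$ is $-RA_m^{-1}R=-(c_m/\det A_m)R=0$. The block $H_R$ is the Schur complement of $A_m$ in $\mathcal J_m$. This gives (a).

If $A_m=0$ and $p,\bar p$ are independent, (b) is read from (7). If $A_m=0$ and they are dependent, some real $e\ne0$ satisfies $p^Te=0$. If $A_m$ has rank one, then $\hat A_m=\pm ee^T$ with $e$ real and $A_me=0$, and $c_m=0$ again gives $p^Te=0$. In these last two cases $f_m=e$ is a null vector. ∎

**Lemma 2.** *If $H$ is singular, some $c_m$ vanishes. If $Q\ne0$, then in cases (a) and (b) the operator $H$ is singular exactly when $H_R$ is.*

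*Proof.* The equations

$$
A_lf_l+p\,x_{l-2}+\bar p\,y_{l+2}=0,\qquad p^Tf_l=x_l
$$

form a linear system for $(f_l,x_{l-2})$ with determinant $-c_l$. If $c_l\ne0$, they define a transfer map $(x_l,y_{l+2})\mapsto(x_{l-2},y_l)$. Multiplying the first equation by $f_l^*$ gives $\operatorname{Im}(\bar y_lx_{l-2})=\operatorname{Im}(\bar y_{l+2}x_l)$. The map preserves a nondegenerate Hermitian form, so its determinant has modulus one. Therefore, on a half-line free of zeros of $c_l$, the solutions decaying at $-\infty$ form a space of dimension at most one.

If no $c_l$ vanishes, it follows that $\dim\ker H\le1$, so $H$ is invertible. If $Q\ne0$ and $c_m=0$, then $c_l\ne0$ for $l\ne m$, so $\dim\ker H_L\le1$. A two-dimensional kernel of $H$ then forces $\ker H_R\ne0$. The converse follows from Lemma 1. ∎

Where the chain does not break, it has an antilinear symmetry. Let $u_m=c_m/|c_m|$ and $S=\operatorname{Re}(pp^*)$, and define the real matrices

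$$
T_m=\frac{2\hat A_mS-\operatorname{tr}(\hat A_mS)\,I}{|c_m|}.
$$

They do not depend on the sign of $p$.

**Lemma 3.** *If no $c_m$ with $|m|\le N$ vanishes, the invertible antilinear map*

$$
(\Theta f)_m=u_m\Big(\prod_{-N\le l<m}u_l^2\Big)T_m\bar f_m \tag{10}
$$

*preserves the quadratic form of $H_N(\beta)$.*

*Proof.* Drop the subscript $m$. Since $2S=p\bar p^T+\bar pp^T$ and $\operatorname{tr}(\hat AS)=\bar p^T\hat Ap$, we have $T^Tp=u\bar p$, and hence $T^T\bar p=\bar up$. The matrix $T$ is traceless, so $T^2$ is scalar, and these relations give $T^2=I$. Since $A\hat A=(\det A)I$, the product $AT$ is symmetric. Thus $T^TAT=AT^2=A$, and the first sum in (7) is preserved.

Under $\Theta$, both $x_m$ and $y_{m+2}$ are conjugated and multiplied by the same phase $\prod_{l\le m}u_l^2$. So the second sum is preserved as well. ∎

## 4. Chern number

At a point of $Z_m$ with $m\ge1$, take $\beta=P/m$. At a point of $Z_0$, take either square root of $Q$. In both cases $\beta^2=Q$ and $c_m=0$, so (9) applies.

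**Theorem 1.** *Let $b$ and $v$ in (2) be continuous on $\mathcal B$.*

*(i) Gap $\varepsilon$ can close only on the sets $Z_m$ with $m\equiv\varepsilon\pmod 2$. At such a point with $Q\ne0$ and $(m,b)\ne(0,0)$, it is closed exactly when $\mathcal J_m$ is singular.*

*(ii) If gap $\varepsilon$ is open everywhere, then*

$$
W_\varepsilon=\sum_{\substack{m\ge0\\ m\equiv\varepsilon\ (2)}}w_m,\qquad w_m=\sum_{k\in Z_m}\iota_m(k)\,\nu_m(k). \tag{11}
$$

*The terms with $m>2\max|F|$ vanish. If both gaps are open, $C=-\sum_{m\ge0}(-1)^mw_m$.*

If $Z_m$ is infinite, it splits into finitely many compact pieces on which $\nu_m$ is constant. Each piece is then counted with the degree of $\overline{D_m}$ on a small neighborhood of it.

*Proof.* Part (i) follows from Lemmas 1 and 2; in case (c) both $H$ and $\mathcal J_m$ are singular. The last two claims of (ii) follow from (8) and (6). It remains to prove (11).

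**Step 1: reflection.** Let $Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $g_l=Y\bar f_{-l}$. For symmetric $A$, the matrix $Y^TAY$ is its adjugate. Therefore

$$
\langle g,H_N(\beta)g\rangle=-\langle f,H_N(-\beta)f\rangle .
$$

At $\beta=0$ this gives $n_-(H_N)=N+1$, half the dimension. The same count holds at $\beta$, since $H_N(t\beta)$ is invertible for $0\le t\le1$.

If $c_m=0$ at $\beta$, then $c_{-m}=0$ at $-\beta$. The reflection identifies the blocks $H_R$ and $A_{-m}$ at the second point with $-H_L$ and $-A_m$ at the first. At the first point,

$$
n_-(H_L)+n_-(A_m)+n_-(H_R)=N+1 .
$$

Also $\dim H_L$ is $N+m$ in case (a) and $N+1$ in case (b). The weights of the truncated chain therefore satisfy

$$
\nu_{-m}(-\beta)=\nu_m(\beta)+m. \tag{12}
$$

In particular, $\nu_0$ does not depend on the choice of root.

**Step 2: a double cover.** By the Appendix, both sides of (11) are stable under small perturbations. We may thus assume that each $Z_m$ is finite, that the zeros of $Q$ are nondegenerate, and that $P\ne0$ at those zeros. Take $N$ so large that truncation changes no weight with $m\ge0$. By (8), only finitely many weights need to be considered.

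The set $\tilde{\mathcal B}=\{(k,\beta):\beta^2=Q(k)\}$ is a closed surface. Orient it so that its projection to $\mathcal B$ has degree two. Let $\mathcal E$ be the negative spectral bundle of $H_N(\beta)$ over it. The homotopy $H_N(t\beta)$ shows that $\mathcal E$ has Chern number $2W_\varepsilon$. At most one $c_m$ vanishes at any point of $\tilde{\mathcal B}$, and none vanishes at a branch point.

**Step 3: a section.** Let $\Pi$ be the spectral projection onto $\mathcal E$. By Lemma 3, the form is negative definite on $\Theta\mathcal E$. Thus $\Pi\Theta$ is an antilinear automorphism of $\mathcal E$. Its determinant is a section of $(\det\mathcal E)^{\otimes2}$, continuous and nonzero away from the zeros of the $c_m$. Its local winding numbers add up to $-4W_\varepsilon$.

To compute one of them on a small disc, we may replace the spectral subspaces by any continuous choice of maximal negative and maximal positive subspaces of the form. Indeed, these are graphs over the spectral subspaces, and the admissible graph maps form convex sets. Along the resulting homotopy the subspaces stay complementary and the determinant stays nonzero on the boundary circle.

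**Step 4: the local winding number.** Suppose $c_m$ vanishes at the center of the disc and has winding number $d$.

In case (a), eliminate $f_m$ throughout the disc. The map $\Theta$ preserves site $m$, and hence also its orthogonal complement with respect to the form. That complement is parametrized by the $f_l$ with $l\ne m$, so $\Theta$ keeps the expression (10). It splits as

$$
\Theta_L\ \oplus\ u_m\,\sigma\,T_m\overline{(\,\cdot\,)}\ \oplus\ u_m^2\,\Theta_R .
$$

The phase $\sigma$ and the maps $\Theta_L,\Theta_R$ are continuous on the whole disc. These maps preserve the left and right blocks of the reduced form.

Choose the real spectral subspaces of $A_m(k)$, together with the fixed spectral subspaces of $H_L$ and $H_R$ at the center. The determinant then has three factors.

- The left factor extends over the disc without zeros and has winding number $0$.
- The middle factor is $(u_m\sigma)^{n_-(A_m)}$ times a nonzero *real* function. Its winding number is $d\,n_-(A_m)$.
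- The right factor has winding number $2d\,n_-(H_R)$.

The total is $2d\nu_m$. In case (b), the coordinates $x_0,y_0$ are valid on the disc. The last paragraph of the proof of Lemma 3 gives $\Theta=\Theta_L\oplus u_0^2\Theta_R$, and the total is again $2d\nu_0$.

**Step 5: summation.** A point $k\in Z_m$ has two lifts. One is a zero of $c_m$ and the other a zero of $c_{-m}$, and both have $d=-\iota_m(k)$. Using (12),

$$
-4W_\varepsilon=-2\sum_{m\ge0,\ m\equiv\varepsilon}\ \sum_{k\in Z_m}\iota_m(k)\,\big(2\nu_m(k)+m\big),
$$

where $m\le N$. The terms containing the factor $m$ cancel by (4). This proves (11). ∎

The weights are unchanged by orthogonal changes of axes and shifts of $s$, since these conjugate $\mathcal J_m$ unitarily. Four local types occur in the examples. Write $[\,\cdot\,]$ for the indicator of a statement, and let

$$
\ell_m(x)=\#\{j\ge0:\ m+2j<x\}.
$$

**Point:** $v=0$. Then $\mathcal J_m$ is block diagonal and $\nu_m=\ell_m(|b|)-\frac12[m<|b|]$. Gap $\varepsilon$ is closed exactly when $|b|\in\varepsilon+2\mathbb Z$.

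**Circle:** $F=a(\cos s,\sin s)$. Then $\beta=0$, and $H$ splits into blocks $\begin{pmatrix}l&a\\a&l+2\end{pmatrix}$ with eigenvalues $l+1\pm\sqrt{1+a^2}$. Hence $\nu_m=\ell_{m+1}(\sqrt{1+a^2})$. Gap $\varepsilon$ is closed exactly when $\sqrt{1+a^2}\in\varepsilon+1+2\mathbb Z$.

**Segment:** $F=(m+a\cos s,\Delta)$ with $a,\Delta>0$. Here $p=(\sqrt a,0)^T$ and $n_-(A_m)=1$. Since $p$ is real, $p^TA_m^{-1}\bar p=0$, so $H_R=\mathcal J_{m+2}$. At site $m+2j$, eliminate the second component, whose diagonal entry is $2j>0$. This leaves the scalar Jacobi matrix

$$
\big(\mathcal N_m(\Delta,a)f\big)_j=a(f_{j-1}+f_{j+1})+\Big(2m+2j-\frac{\Delta^2}{2j}\Big)f_j,\qquad j\ge1,\quad f_0=0. \tag{13}
$$

Thus $\nu_m=\frac12+n_-(\mathcal N_m)$, and the gap is closed exactly when $\mathcal N_m$ is singular.

**Ellipse:** $a_1>a_2>0$, $b_2=0$ and $b_1a_1=mt$, where $t=\sqrt{a_1^2-a_2^2}$ and $m\ge1$. Here $b_1<m$, so $\nu_m=n_-(\mathcal J_m)$, with

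$$
A_l=\begin{pmatrix}l+b_1&0\\0&l-b_1\end{pmatrix},\qquad R=\frac12\begin{pmatrix}t+a_1&-ia_2\\-ia_2&t-a_1\end{pmatrix}. \tag{14}
$$

A first consequence holds for every lattice with two sublattices.

**Corollary 1.** *Suppose $\gamma$ has exactly $n_D$ zeros in $\mathcal B$, all nondegenerate, and $\omega>2\max_{z,k}|M_{21}|$. Then both gaps are open, $W_1=0$, and $C=-W_0=-n_D/2$.*

*Proof.* The hypothesis says that $\max|F|<1$. For $\varepsilon=1$, the operator $H(0)$ stays invertible as $F$ is scaled to zero, so $W_1=0$. By (8), $\mathcal J_m>0$ for $m\ge2$.

The set $Z_0$ consists of the stationary points of $|\gamma|^2$, because $P=\frac12\eta r^2\partial|\gamma|^2$. Those with $\gamma\ne0$ are of point or segment type, with $H_R=\mathcal J_2>0$ and $\nu_0=\frac12$. A zero of $\gamma$ is a nondegenerate minimum, has index one, and falls under case (b). There $H_R$ is $\mathcal J_2$ bordered by a nonzero vector and a zero diagonal entry. It is invertible with one negative eigenvalue, so $\nu_0=1$.

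Gap $0$ is open by Lemma 2 where $Q\ne0$, and by the point and circle formulas at the other critical points. Finally, (4) gives $W_0=\sum\iota_0(\nu_0-\frac12)=n_D/2$. ∎

### 4.1 Honeycomb lattice

With bond weights $(1,\rho,\rho)$, the function $\gamma$ has two nondegenerate zeros for $\rho>\frac12$ and none for $0<\rho<\frac12$. The corresponding averaged values $C=-1$ and $C=0$ of [1] are therefore exact whenever $\omega>2(1+2\rho)\sqrt{q_0^2+s_0^2\kappa^2}$.

Now take $\rho=1$ and arbitrary $r,\eta$. Write $\gamma=e_1+e_2+e_3=Ee^{i\phi}$, where the $e_j$ are the phases $e^{ik\cdot w}$ of the three unit bond vectors. The zone $\mathcal B$ is the set of unimodular triples with $e_1e_2e_3=1$, modulo a common cube root of unity. Direct differentiation gives

$$
|\nabla\gamma|^2=\tfrac12(9-E^2),\qquad \nabla\gamma\cdot\nabla\gamma=3\bar\gamma-\gamma^2. \tag{15}
$$

If $\vartheta$ is the angle from $b$ to the major axis of the ellipse, these identities become

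$$
a_1^2+a_2^2=\tfrac12r^2\eta^2(9-E^2),\qquad (a_1^2-a_2^2)e^{2i\vartheta}=r^2\eta^2(3Ee^{-3i\phi}-E^2). \tag{16}
$$

**Critical points.** The zone center $\Gamma$, where $E=3$, is of point type with $|b|=3r$. The Dirac points $K,K'$ are of circle type with $a=3r\eta/2$. These three points belong to every $Z_m$. Elsewhere $Q\ne0$, and (5) leaves two possibilities.

First, suppose $a_2=0$. The Jacobian of $\gamma$ has modulus proportional to $\prod_{i<j}|e_i-e_j|$, so the triple is a permutation of $(e^{it},e^{it},e^{-2it})$. Then $E^2=5+4\cos3t$. There are six such points for each $E\in(1,3)$, and three for $E=1$. Setting $a_2=0$ in (16) gives $\cos^2\vartheta=9(E^2-1)/(8E^2)$, so (5) becomes $9r^2(E^2-1)=8m^2$. Thus $Z_0$ has three points of segment type, and $Z_m$ has six for $1\le m<3r$. Their parameters are

$$
\Delta=\Delta_m:=\sqrt{r^2-m^2/9},\qquad a=2\eta\Delta_m .
$$

Second, suppose $b_2=0$. By (16), $e^{3i\phi}=1$, and we may take $\gamma=E>0$. The $e_j$ are the roots of $x^3-Ex^2+Ex-1$, so the triple is a permutation of $(1,e^{it},e^{-it})$ with $E=1+2\cos t$. By (5) and (16), $Z_m$ has six points of ellipse type for $1\le m<3r$, given by

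$$
3r^2E(1+E)=4m^2,\quad b_1=rE,\quad a_1=\tfrac{r\eta}2\sqrt{3(3-E)(1+E)},\quad a_2=\tfrac{r\eta}2(3-E). \tag{17}
$$

Rotation by $60^\circ$ permutes each of these sets transitively and preserves indices.

**Indices.** For $m=0$, the extrema $K,K',\Gamma$ of $E^2$ have index $1$. By (4), the three segment points have index $-1$.

Let $m\ge1$, and use the local coordinate $\zeta=\delta k_x+i\,\delta k_y$. At a Dirac point, $\gamma$ or $\bar\gamma$ equals $c\zeta+c'\bar\zeta^2+O(|\zeta|^3)$ with $|c|=\frac32$ and $|c'|=\frac38$. Since $Q=r^2\eta^2\,\partial\gamma\,\partial\bar\gamma$ and $P=O(|\zeta|)$, the leading term of $\overline{D_m}$ is a nonzero multiple of $\bar\zeta$. The index is $-1$.

At $\Gamma$ we have $\gamma=3-\frac34|\zeta|^2+O(|\zeta|^3)$. The leading term of $\overline{D_m}$ is proportional to $(9r^2-m^2)\zeta^2$, and the index is $2$. The case $m=3r$ is excluded because that gap is then closed.

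For the remaining points, use

$$
D_m=r^2\eta^2\big((r^2E^2-m^2)(\partial E)^2-m^2E^2(\partial\phi)^2\big).
$$

Let $1\le m<3r$ and $X=\operatorname{Im}(\bar\gamma\nabla\gamma)=E^2\nabla\phi$. On the level set $rE=m$, the function $\overline{D_m}$ is a negative multiple of $(X_1+iX_2)^2$. By (15),

$$
|E\nabla\phi|^2=\tfrac14(9+E^2-6E\cos3\phi)>0\qquad(0<E<3).
$$

So the only zeros of $X$ in $\{rE<m\}$ are $K$ and $K'$, each of index one. The indices $\iota_m$ in this region therefore add up to $4$. Its critical points are the two Dirac points and the six ellipse points, so each ellipse point has index $1$. By (4), each segment point has index $-1$.

Substituting into (11) gives the full phase diagram.

**Theorem 2.** *For the honeycomb lattice, set*

$$
n^K_m=\ell_{m+1}\Big(\sqrt{1+\tfrac94r^2\eta^2}\Big),\qquad n^\Gamma_m=\ell_m(3r),\qquad N_m=n_-\big(\mathcal N_m(\Delta_m,2\eta\Delta_m)\big),
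$$

*and let $N_m'=n_-(\mathcal J_m)$ with the data (14), (17). A gap closes exactly when $3r$ or $\sqrt{1+9r^2\eta^2/4}$ is an integer, or one of the finitely many matrices defining $N_m,N'_m$ is singular. For all other $r,\eta>0$, the invariants are given by (11) with*

$$
w_m=\begin{cases}
2n^K_0+n^\Gamma_0-2-3N_0,& m=0,\\
-2n^K_m+2n^\Gamma_m-4-6N_m+6N'_m,&1\le m<3r,\\
-2n^K_m,& m>3r.
\end{cases}
$$

**Weak driving.** Fix $r$ such that $9r^2\ne i^2+34ij+j^2$ for all integers $i\ge1$, $j\ge0$. For small $\eta>0$ the matrices in Theorem 2 are invertible, $n^K_m=[m=0]$ and $N_m'=0$. Moreover, $N_m$ counts the $j\ge1$ with $4j(m+j)<\Delta_m^2$. With $i=m+j$, this inequality reads $i^2+34ij+j^2<9r^2$.

Label all terms by pairs $(i,j)$ with $|i-j|=m$. The terms $n^\Gamma_m$ then count the pairs $i,j\ge0$ with $i+j<3r$. Each constant $-4$ removes the pair $(0,m)$ and supplies $-3$ for the pair $(m,0)$. Hence, for all sufficiently small $\eta>0$,

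$$
W_\varepsilon=[\varepsilon=0]+\sum_{\substack{i\ge1,\ j\ge0,\ i+j<3r\\ i+j\equiv\varepsilon\ (2)}}\Big(1-3\,\big[i^2+34ij+j^2<9r^2\big]\Big). \tag{18}
$$

As $6q_0/\omega$ runs through $(0,1),(1,2),\dots,(5,6)$, this gives $C=-1,-3,-2,-2,-3,-1$.

A resonance $n=i+j<r$ lies below the van Hove energy and contributes $-2n$, in agreement with [8] up to the sign convention. The higher resonances reverse the overall sign. The hyperbolic sector in (18) has area $\frac{9r^2}2\int_0^\infty(1+34t+t^2)^{-1}dt$, so counting lattice points shows that the right side of (18) equals

$$
\frac94\Big(1-\frac{\log(3+\sqrt8)}{\sqrt8}\Big)r^2+O(r)\qquad(r\to\infty).
$$

The coefficient of $r^2$ is positive.

**Strong driving.** Let $\omega>6q_0$. Then $w_0=2n_0^K-1-3N_0$, and $w_m=-2n^K_m$ for $m\ge1$.

For $\mathcal N_0(0,a)$, the decaying solution of the recurrence is $(-1)^jJ_j(a)$, where $J_j$ is the Bessel function. This matrix is a positive diagonal plus a term linear in $a$. Its negative eigenvalues are therefore counted by the zeros $2.404\ldots,\,5.520\ldots,\dots$ of $J_0$ below $a$. With $\lambda=1-\Delta^2/4>0$, we also have

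$$
\lambda\,\mathcal N_0(0,a/\lambda)\le\mathcal N_0(\Delta,a)\le\mathcal N_0(0,a). \tag{19}
$$

Here $\Delta=r<\frac13$ and $a=2r\eta$, so $\mathcal N_0>0$ for $a\le2.33$. The first closing is thus at the Dirac points, when $a=4/\sqrt3<2.31$. In terms of the helix radius $\kappa/\omega$,

$$
C=-1\quad\text{for }0<s_0\kappa/\omega<1/\sqrt3,\qquad C=-3\quad\text{just above }1/\sqrt3 .
$$

For $0.61<s_0\kappa/\omega<0.94$, (19) gives $N_0=1$, and Theorem 2 gives $W_0=W_1=-2$. This is an anomalous phase in the sense of [6]: $C=0$, but both gaps are topological.

### 4.2 Lieb lattice

After the diagonal phases in (1) are removed, the Lieb system of [1] becomes $i\psi_s=(F_1\Lambda_1+F_2\Lambda_2)\psi$, with

$$
\Lambda_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\quad
\Lambda_2=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
b=-r(\cos k_x,\cos k_y),\quad v=\eta\,\partial b .
$$

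This is the spin-one representation of (2). Its multipliers are $1$ and $e^{\mp2\pi i\theta}$. The middle band is exactly flat, and it is isolated exactly when both gaps of (2) are open. The other two bands are labeled by their spin projection, which continues them through any crossing at $\theta=\frac12$.

If $L$ is the upper eigenline of (2), the three eigenlines are $L^{\otimes2}$, a trivial line, and $L^{\otimes(-2)}$. Apply Theorem 1 on the torus of side $2\pi$, which covers the Lieb zone four times. The functions $D_m$ and the weights are $\pi$-periodic. The Chern numbers are therefore $C_{\rm L},0,-C_{\rm L}$, where

$$
C_{\rm L}=-2\sum_{m\ge0}(-1)^mw_m \tag{20}
$$

and $w_m$ is now summed over one zone.

Write $S_x=\sin k_x$, $C_x=\cos k_x$, and likewise for $y$. Up to nonzero constant factors,

$$
\overline{D_0}=S_xC_x+iS_yC_y,\qquad \overline{D_m}=r^2(S_xC_x+iS_yC_y)^2-m^2(S_x^2-S_y^2).
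$$

Every $Z_m$ contains $\Gamma=(0,0)$, of point type with $|b|=\sqrt2\,r$. It also contains $K=(\frac\pi2,\frac\pi2)$, of circle type with $a=r\eta$.

A critical point must satisfy $S_xC_xS_yC_y=0$. The remaining ones are then given by $S_y=0$, $r|C_x|=m<r$, and by exchanging $x$ and $y$. They are of segment type, with $\Delta=r$ and $a=\eta\sqrt{r^2-m^2}$. There are two for $m=0$ and four for $1\le m<r$.

For $m=0$, the points $K$ and $\Gamma$ have index $1$ and the other two have index $-1$. For $m\ge1$, the leading term of $\overline{D_m}$ in local coordinates $(x,y)$ is

$$
(r^2\pm m^2)(x^2-y^2)+2ir^2xy,
$$

with the plus sign at $K$ and the minus sign at $\Gamma$. Hence $K$ has index $2$. If $m<r$, then $\Gamma$ has index $2$, and the four segment points have index $-1$ by (4) and fourfold symmetry. If $m\ge r$, then (4) gives $\Gamma$ the index $-2$.

**Theorem 3.** *For the Lieb lattice, set*

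$$
n^K_m=\ell_{m+1}\big(\sqrt{1+r^2\eta^2}\big),\qquad n^\Gamma_m=\ell_m(\sqrt2\,r),\qquad N_m=n_-\big(\mathcal N_m(r,\eta\sqrt{r^2-m^2})\big).
$$

*The flat band touches the others exactly when $\sqrt2\,r$ or $\sqrt{1+r^2\eta^2}$ is an integer, or one of these Jacobi matrices with $0\le m<r$ is singular. For all other $r,\eta>0$, formula (20) holds with*

$$
w_m=\begin{cases}
n^K_0+n^\Gamma_0-\frac32-2N_0,&m=0,\\
2n^K_m+2n^\Gamma_m-3-4N_m,&1\le m<r,\\
2n^K_m-2n^\Gamma_m+[m<\sqrt2\,r],&m\ge r.
\end{cases}
$$

Suppose neither $\sqrt2\,r$ nor $r^2/4$ is an integer. For small $\eta$, the number $N_m$ counts the $j\ge1$ with $4j(m+j)<r^2$. Label the terms by pairs as before. A pair with $|i-j|\ge r$ and $i+j<\sqrt2\,r$ automatically has $4ij<r^2$. Hence, for all sufficiently small $\eta>0$,

$$
C_{\rm L}=-1-2\sum_{i\ge1,\ j\ge0,\ i+j<\sqrt2\,r}(-1)^{i+j}\operatorname{sgn}(4ij-r^2).
$$

For $\omega>2\sqrt2\,q_0$, (19) shows that $\mathcal N_0>0$ when $r\eta\le2.1$. The first closing is therefore at $K$, when $r\eta=\sqrt3$. The averaged value $C_{\rm L}=-1$ of [1] is exact for $0<s_0\kappa/\omega<\sqrt3/2$, and $C_{\rm L}=3$ just above this threshold.

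### 4.3 Kagome and 1/5-depleted lattices

Theorem 1 does not cover these two lattices, which were treated numerically in [1]. For the kagome lattice, the model (1) itself presents an obstruction. Its bonds come in opposite pairs, so at $k=0$ the driving cancels and every off-diagonal entry of $M$ equals $2q_0$. This constant matrix has the double eigenvalue $-2q_0$. Two kagome bands therefore touch at every frequency and amplitude, and separating them requires terms beyond (1).

## 5. Conclusions

The topological invariants of the helically driven model (1) with two sublattices can be computed without averaging. A scalar gauge transformation gives the Floquet matrix couplings of rank one. The resulting chain has an antilinear symmetry except at explicit critical points, and these points carry the whole Chern number.

For the honeycomb and Lieb lattices, this determines every gap closing and every Chern number through finitely many Jacobi matrices. It also gives closed formulas for weak driving and sharp amplitude limits for the averaged values. The results concern the linear model (1). Peierls models with higher harmonics, the continuum Schrödinger equation and the nonlinear dynamics are not addressed.

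## Appendix. Truncation and perturbation details

**Truncation.** Let $H'$ be obtained from $H$ by multiplying the bonds outside $[-N,N]$ by factors in $[0,1]$. The difference $H-H'$ is uniformly bounded and supported on the sites $|m|\ge N$. Since $H$ is a bounded perturbation of $\operatorname{diag}(m)$, we have $\|1_{|m|\ge N}(H-i)^{-1}\|=O(1/N)$. The resolvent identity gives

$$
\|(H'-i)^{-1}-(H-i)^{-1}\|=O(1/N),
$$

uniformly on compact sets of $(b,v,\beta)$. Large truncations of an invertible family are therefore invertible. The same estimate for an invertible $H_R$ shows that its large truncations have the same $n_-$.

A distant site carries a definite block, whose negative bundle is trivial. Its bond can be switched on without closing the gap. Thus $W_\varepsilon$ is the same for all large windows, symmetric or not.

Shifting the sites by one identifies the odd operator $H(0)$ with the even operator $H(0)-1$. Hence $W_1-W_0$ is the Chern number of the part of the even spectrum in $(0,1)$. This part is the simple eigenvalue $\theta$. Evaluation at $s=0$ identifies its eigenline with the eigenline of $U$ for $e^{-i\pi\theta}$, which proves (6).

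**Stability of the weights.** Consider the parameters $(b,v,\beta)$ for which $\beta^2=Q$, $c_m=0$ and $H$ is invertible. Case (a) of Lemma 1 is open in this set. So is case (b): there $\operatorname{Re}v$ and $\operatorname{Im}v$ are independent, so $P=0$ forces $b=0$ nearby. In both cases $H_R$ is invertible, is bounded below, has compact resolvent, and varies continuously by bounded perturbations. Thus $\nu_m$ is locally constant.

After a small uniform perturbation of $(b,v)$, the zeros of $D_m$ stay near the original pieces of $Z_m$. Near each piece they have the same weight and the same total degree. By (8), only a bounded range of $m$ contributes. The right side of (11) is therefore unchanged, and the left side is unchanged by homotopy invariance.

**Generic position.** In the six-dimensional real space of pairs $(b,v)$, the algebraic sets $\{Q=0\}$ and $\{D_m=0\}$ have dimension at most four. For the latter this follows from (5). The set

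$$
\{P=Q=0\}=\{v=0\}\cup\{b=0,\ Q=0\}
$$

has dimension two. Approximate $(b,v)$ by a smooth map and add a small constant. By Sard's theorem, for almost every constant the map is transverse to all strata of these countably many sets. It then avoids $\{P=Q=0\}$, meets each $\{D_m=0\}$ in finitely many points, and gives $Q$ only nondegenerate zeros. These are the assumptions used in Step 2.
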